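# Effective attraction without phase separation under non-Gaussian white noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Repulsive particles driven by random instantaneous kicks attract each other effectively, as persistent active particles do. Whether this attraction leads to motility-induced phase separation has remained open. We prove that it does not in the limit of large activity, for overdamped particles with an inverse-power core in any dimension $d\ge2$. The attraction itself is very strong: an exact two-body formula shows that the pair distribution diverges at contact when kicks are rare. The many-body pressure nevertheless tends to its ideal-gas value at every density, uniformly in the number of particles, and the distribution of the coarse-grained density collapses onto a single peak. The same holds at fixed temperature in the limit of long kicks and low density.

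## I. Introduction

Self-propelled particles with purely repulsive forces separate into a dilute gas and a dense liquid when their runs are long compared with their diameter [1–4]. This is motility-induced phase separation (MIPS). It is often attributed to the effective attraction that activity creates between repulsive bodies, which has been computed for run-and-tumble particles (RTPs) in several one- and two-body settings [5–7].

Self-propulsion is both persistent and non-Gaussian. To separate these features, Fodor, Hayakawa, Tailleur and van Wijland [8] studied particles driven by a non-Gaussian noise with no memory. In the overdamped limit, with unit friction, their model is

$$
\dot{\mathbf x}_i=\mathbf F_i+\sum_m\boldsymbol\ell_{i,m}\,\delta(t-t_{i,m}),\qquad \mathbf F_i=-\nabla_iU,\qquad U=\sum_{i<j}v(r_{ij}).\tag{1}
$$

Each particle is kicked at Poisson times, with rate $\nu$, by independent vectors of law $p$. The authors observed accumulation at obstacles numerically. They derived an effective attraction in the dilute limit, to first order in the departure from Gaussian noise. They found phase separation for quorum-sensing interactions but left the question open for pair forces.

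We know of no later resolution. The nonexistence argument of Ref. [9] concerns a one-dimensional lattice model. Lyapunov functions exist for inertial particles with singular forces and Brownian or Lévy noise [10,11], but they address ergodicity at a fixed particle number. Phase separation requires estimates that survive the thermodynamic limit.

Here we obtain such estimates for Eq. (1), without closure or expansion. Section II gives the two-body attraction exactly. Section III bounds the density fluctuations by the excess pressure, and then shows that the excess pressure is negligible at large activity. Both steps apply to the Weeks–Chandler–Andersen (WCA) potential and to all the jump laws of Ref. [8]. Three configurational estimates are proved in the Appendices.

## II. Single particle dynamics

### A. Noise and potential

Space is a periodic cube of side $L>2\sigma$ in dimension $d\ge2$, and distances refer to nearest images. Kicks are $\boldsymbol\ell=a\boldsymbol\xi$. The vector $\boldsymbol\xi$ has a fixed isotropic law with no atom at the origin, unit second moment and finite fourth moment. Kicks of fixed length are allowed. As in Ref. [8], the temperature is the free diffusivity,

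$$
T=\nu a^2/(2d).\tag{2}
$$

The potential is $v(r)=\varepsilon\bar v(r/\sigma)$, and $f=-v'$ is the force. We assume that:

- $\bar v$ is smooth on $(0,1]$, with $\bar v'<0$ on $(0,1)$;
- $\bar v=\bar v'=0$ on $[1,\infty)$;
- $s^{n+2}\bar v''(s)$ has a finite positive limit as $s\to0$, for some $n>d$.

The WCA potential is $\bar v(s)=(s^{-6}-1)^2$, with $n=12$. We write $\tau=\sigma^2/\varepsilon$.

### B. Exact accumulation at a boundary

Consider one particle and an obstacle $v(r)$ at the origin. The separation of an isolated pair follows the same dynamics twice as fast, so it has the same steady states. Let $P_{\rm ss}$ be a steady state and $g(r)$ the angular average of its density.

Just after a kick, the position has law $p*P_{\rm ss}$. Call its radial marginal $\Lambda$. The particle then needs a time $\int_s^r du/f(u)$ to slide from radius $s$ to radius $r<\sigma$. The time since the last kick is exponential, so

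$$
g(r)=\frac{\nu}{\Omega_dr^{d-1}f(r)}\int_0^r\Lambda(ds)\,\exp\Big[-\nu\int_s^r\frac{du}{f(u)}\Big],\tag{3}
$$

where $\Omega_d$ is the area of the unit sphere.

Suppose that the contact stiffness $\kappa=v''(\sigma^-)$ is positive. For $s<r$ near $\sigma$,

$$
\int_s^r\frac{du}{f(u)}=\frac1\kappa\ln\frac{\sigma-s}{\sigma-r}+O(\sigma-s).
$$

The measure $\Lambda$ gives positive weight to $(0,\sigma)$. Otherwise $P_{\rm ss}$ would be stationary for the kicks alone, hence uniform, which is a contradiction. For every jump law we therefore have

$$
g(r)\ge{\rm const}\times(\sigma-r)^{\nu/\kappa-1}\qquad(r\to\sigma^-),\tag{4}
$$

with a positive constant. The effective potential $-T\ln g$ has an infinitely deep well whenever $\nu<\kappa$. For the WCA potential this means $\nu\tau<72$. The exponent is the classical one for exponentially filtered shot noise [12].

If $p*P_{\rm ss}$ has a continuous positive density, as it does for exponential kicks, its angular average equals $g$ for $r>\sigma$. When $\nu>\kappa$, the integral in Eq. (3) is dominated by $s$ near $\sigma$. The profile then has a jump that depends on neither $d$ nor $p$:

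$$
\frac{g(\sigma^-)}{g(\sigma^+)}=\frac\nu\kappa\int_1^\infty w^{-\nu/\kappa}\,dw=\frac{\nu}{\nu-\kappa}.\tag{5}
$$

This calculation does not use the singular core. It also covers the harmonic obstacle, for which $\kappa=2/\tau$, and explains the singularity at $r=\sigma$ seen in Ref. [8].

## III. Collective dynamics

### A. Pressure and absence of phase separation

Consider $N$ particles at density $\rho_0=N/L^d$. A steady state is any invariant probability measure of Eq. (1) on configurations of distinct points, and $\langle\cdot\rangle$ denotes its average. The virial $W$, the pressure $P$ and the compressibility factor $Z$ are

$$
W=\sum_{i<j}r_{ij}f(r_{ij}),\qquad P=\rho_0T+\frac{\langle W\rangle}{dL^d},\qquad Z=\frac{P}{\rho_0T}.\tag{6}
$$

We measure the core repulsion at the mean spacing by

$$
\Gamma=\frac\varepsilon T(\rho_0\sigma^d)^{n/d}.\tag{7}
$$

Fix a smooth probability density $\chi$ supported in the unit ball, and set $\chi_R=R^{-d}\chi(\cdot/R)$. The coarse-grained density is $\rho_R(\mathbf x)=\sum_i\chi_R(\mathbf x-\mathbf x_i)$.

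**Theorem.** *There are constants $a_0$ and $C$, depending only on $d$, $\bar v$, $\chi$ and the law of $\boldsymbol\xi$, with the following property. For $L\ge a\ge a_0\sigma$ and any $N$ and $\nu$, steady states exist and all satisfy:*

*(i) For $R\le L/2$, $\lambda>0$, and $\mathbf x$ drawn uniformly in the box,*

$$
{\rm Prob}\big(|\rho_R(\mathbf x)-\rho_0|>\lambda\rho_0\big)\le\frac C\lambda\Big(Z-1+\frac{a^2}{R^2}\Big)+\frac{C}{\lambda^2\rho_0R^d}.\tag{8}
$$

*(ii) The pressure obeys*

$$
0\le Z-1\le C\Big(\Gamma^{1/(n+1)}+\Gamma+\frac\varepsilon T+\frac{\sigma^2}{a^2}\Big).\tag{9}
$$

*(iii) Uniformly in $N$, $Z\to1$ whenever $a/\sigma\to\infty$ and $\Gamma\to0$ with $\varepsilon/T$ bounded.*

Suppose that there is a coexistence region $(\rho_g,\rho_\ell)$. For $\rho_0$ inside it, the law of $\rho_R$ concentrates on the two endpoints as $L\to\infty$ and then $R\to\infty$. Applying Eq. (8) at the midpoint gives

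$$
\frac{\rho_\ell-\rho_g}{\rho_\ell+\rho_g}\le C\limsup_{L\to\infty}\,(Z-1)\Big|_{\rho_0=(\rho_g+\rho_\ell)/2}.\tag{10}
$$

Two limits are of particular interest.

*Large activity.* Take RTPs of speed $v_0$ and tumbling rate $\nu$, and replace each run by an instantaneous kick with the same displacement. Then $a=\sqrt2\,v_0/\nu$ and $T=v_0^2/(d\nu)$. Simulations of RTPs show strong MIPS as $\nu\to0$ [4]. For the kicked particles, Eq. (9) gives $Z-1=O(\nu^{1/(n+1)})$ at every density. The density histogram collapses onto $\rho_0$, although the two-body well (4) is infinitely deep. Since $\rho_R\ge0$ has mean $\rho_0$, the collapse also holds in $L^1$. Dense droplets of negligible volume therefore cannot hold a finite fraction of the particles.

*Fixed temperature.* Reference [8] increases $a$ at fixed $T$. By (iii), for any tolerance there is a density threshold below which $Z-1$ stays within that tolerance for all large $a$. The threshold does not shrink as $a\to\infty$.

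In the proofs, $c$ and $C$ are positive constants that may change from line to line. They depend on the same data as in the theorem, and on any parameter shown as a subscript.

### B. Density fluctuations

Let $\mathbf x_{ij}=\mathbf x_i-\mathbf x_j$, and let $\langle\cdot\rangle_p$ denote the average over a kick. We use Taylor's formula for the kicks and the Irving–Kirkwood identity [13] for the forces. This gives the exact equation

$$
d\rho_R=(T\nabla^2\rho_R+\nabla\nabla:\Sigma)\,dt+d\mathcal M,\tag{11}
$$

where $\mathcal M$ is a martingale and

$$
\begin{aligned}
\Sigma(\mathbf x)={}&\nu\int_0^1(1-s)\big\langle\boldsymbol\ell\boldsymbol\ell\,[\rho_R(\mathbf x-s\boldsymbol\ell)-\rho_R(\mathbf x)]\big\rangle_p\,ds\\
&+\sum_{i<j}\frac{f(r_{ij})}{r_{ij}}\,\mathbf x_{ij}\mathbf x_{ij}\int_0^1\chi_R(\mathbf x-\mathbf x_j-s\mathbf x_{ij})\,ds .
\end{aligned}
$$

The symmetry $\boldsymbol\ell\to-\boldsymbol\ell$ turns the first bracket into a second difference, whose $L^1$ norm is at most $CN\ell^2/R^2$. Because $f\ge0$, the second line has $L^1$ norm at most $W$. Hence

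$$
L^{-d}\int\langle|\Sigma|\rangle\,d\mathbf x\le C\rho_0T\,(Z-1+a^2/R^2).\tag{12}
$$

Start Eq. (11) in the steady state. Duhamel's formula gives $\rho_R-\rho_0=h_0+h_1+h_2$, where the terms come from the initial condition, $\Sigma$ and $\mathcal M$. The first tends to zero uniformly as $t\to\infty$.

For $h_1$ we use the weak-type Calderón–Zygmund inequality for the heat operator [14,15]. If $\partial_th=T\nabla^2h+\nabla\nabla:\Sigma$ and $h(0)=0$, then on any time interval $[0,t_0]$ the space-time measure of $\{|h|>u\}$ is at most $C\|\Sigma\|_{L^1}/(Tu)$. The constant depends only on $d$, since $L$ and $T$ can be scaled to one.

For $h_2$, the Fourier mode $\mathbf k$ of $\mathcal M$ gains variance at the rate

$$
N\nu\big\langle|e^{i\mathbf k\cdot\boldsymbol\ell}-1|^2\big\rangle_p\,|\tilde\chi(R\mathbf k)|^2\le2NTk^2|\tilde\chi(R\mathbf k)|^2 .
$$

The corresponding mode of $h_2$ is damped at the rate $Tk^2$, so its variance is at most $N|\tilde\chi(R\mathbf k)|^2$. By Parseval's identity, the spatial mean of $\langle h_2^2\rangle$ is at most $C\rho_0R^{-d}$.

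Apply Chebyshev's inequality to $h_2$, average over $[0,t_0]$, and let $t_0\to\infty$. This proves Eq. (8).

For persistent particles, collisions reduce the swim pressure, and this reduction permits coexistence [16,17]. In Eq. (11) the coefficient $T$ is unaffected by collisions. It remains to show that the virial cannot compete with it, whatever structures the particles form.

### C. Two Lyapunov functions

We choose the units of length and energy to be

$$
s_0=\sigma\min\{1,(\nu\tau)^{-1/(n+2)}\},\qquad\varepsilon_0=\varepsilon(\sigma/s_0)^n .
$$

If $\nu\tau>1$ then $\varepsilon_0=\nu s_0^2$, so in all cases $\varepsilon_0/T\le\varepsilon/T+2d\sigma^2/a^2$. In these units $\nu\le1$, $\Gamma=\rho_0^{n/d}/T$, and

$$
\begin{aligned}
&v\le Cr^{-n},\quad f\le Cr^{-n-1}&&\text{for all }r,\\
&v\ge cr^{-n},\quad f\ge cr^{-n-1}&&\text{for }r\le1/2,\\
&0\le v''\le Cr^{-n-2}&&\text{for }r\le c .
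\end{aligned}\tag{13}
$$

Define a local spacing $\delta_i$ and an auxiliary energy $E$ by

$$
\delta_i^{-n}=1+\sum_{j\ne i}r_{ij}^{-n},\qquad E=\sum_i\delta_i^{-n}.\tag{14}
$$

Thus $\delta_i\le1$ and $\delta_i\le r_{ij}$. We set $q=1+n/d>2$.

Tile the box with equal cubic *cells* $B$ of diameter between $1/4$ and $1/2$. Let $m_B$ be the number of particles in $B$. We have

$$
W\le CE,\qquad E\le C(N+U).\tag{15}
$$

The first bound follows from Eq. (13). For the second, pairs with $r_{ij}\le1/2$ contribute at most $CU$. Since $n>d$, the other pairs contribute at most $C\sum_Bm_B^2\le C(N+U)$.

Let $\mathcal L$ be the generator of Eq. (1), with its drift term read as an upper right derivative along the flow. We use the standard comparison principle [18]. If $V\ge0$ is locally Lipschitz and $\mathcal LV\le g_+-g_-$ with $g_\pm\ge0$, then

$$
\langle g_-\rangle\le\langle g_+\rangle.\tag{16}
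$$

No integrability of $V$ is needed. Starting from a configuration $X$, Dynkin's formula bounds the expected time average of $\min(g_-,K)$ by $\min(K,V(X)/t)$ plus that of $g_+$. One averages over $X$, lets $t\to\infty$, and then lets $K\to\infty$.

**Optimal matching.** Fix $N$ points $\mathbf y_j$ of a cubic grid, at mutual distances at least $\rho_0^{-1/d}/2$. The first Lyapunov function is

$$
\Phi=\frac12\min_\pi\sum_i|\mathbf x_i-\mathbf y_{\pi(i)}|^2,\tag{17}
$$

where $\pi$ runs over permutations. The idea of testing a positive stress against an optimal transport map comes from Serre's work on divergence-free positive tensors [19].

Relabel the grid points so that $\mathbf x_i$ is matched to $\mathbf y_i$. Given an image of $\mathbf x_i$ in $\mathbb R^d$, take the image of $\mathbf y_i$ nearest to it. Define

$$
G_{ij}=\mathbf x_{ij}\cdot(\mathbf y_i-\mathbf y_j),\qquad D=\sum_{i<j}\frac{f(r_{ij})}{r_{ij}}\,G_{ij}.
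$$

Exchanging two partners cannot lower the cost, so $G_{ij}\ge0$. Appendix A proves that

$$
\mathcal L\Phi\le dNT+W-D-\frac{cT}{a\rho_0^{1/d}}\sum_{Q:\,m_Q\ge2}m_Q^{1+1/d}.\tag{18}
$$

Here $Q$ runs over any tiling by equal cubes of diameter at most $\beta_0a$, with $\beta_0>0$ a constant, and $m_Q$ counts the particles in $Q$.

Appendix A also shows that a crowded cell makes either $E$ or $D$ large. For each $M\ge1$ there are $m_M\ge1$ and $C_M$ such that, for all real $m\ge m_M$,

$$
S(m)\equiv\sum_{B:\,m_B>m}m_B^q\le\frac EM+C_M\Big(\frac{\rho_0}m\Big)^{1/d}D.\tag{19}
$$

**Regularized energy.** We cannot use $U$ itself. The core is not integrable, so the mean energy injected by a kick can be infinite. This excess energy goes into isolated close pairs, which dissipate it quickly. Appendix B discounts those pairs and constructs a function $\tilde U\ge0$ with

$$
\nu^{-1}\mathcal L\tilde U\le-cU+CI,\tag{20}
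$$

where the cost of landing is

$$
I=\sum_i\langle e(\mathbf x_i+\boldsymbol\ell)\rangle_p,\qquad e(\mathbf x)=\sum_k(\delta_k+|\mathbf x-\mathbf x_k|)^{-n}.\tag{21}
$$

Appendix C bounds this cost. For each $\eta>0$ there are $a_\eta$, $\beta_\eta$ and $C_\eta$ such that, for $a\ge a_\eta$ and any tiling by cubes $Q$ of side $b\in[1/(4\sqrt d),\beta_\eta a]$,

$$
I\le\eta E+C_\eta H,\qquad H=b^{-n}\sum_Qm_Q^q.\tag{22}
$$

The inequalities (18)–(22) hold in every configuration.

### D. Pressure at arbitrary density

Apply Eq. (22) to the tiling by cells, so that $H\le CNm^{n/d}+CS(m)$. Insert Eqs. (15), (19) and (22) into Eq. (20). First fix $\eta$ small, which determines $a_0$, and then fix $M$ large. We obtain constants $c_1$ and $C_1$ such that, for all $m\ge m_M$,

$$
\nu^{-1}\mathcal L\tilde U\le-c_1E+C_1Nm^{n/d}+C_1(\rho_0/m)^{1/d}D.\tag{23}
$$

Set $V=\Phi+\mu\tilde U/\nu$ with $\mu=(m/\rho_0)^{1/d}/C_1$. The terms in $D$ cancel between Eqs. (18) and (23), leaving

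$$
\mathcal LV\le dNT+W-c_1\mu E+C_1\mu Nm^{n/d}.\tag{24}
$$

If $m\ge C_2(1+\rho_0)$ with $C_2$ large, then $m\ge m_M$ and, by Eq. (15), $W\le c_1\mu E/2$. The comparison principle gives

$$
\frac{\langle E\rangle}{NT}\le C\Big[\Big(\frac{\rho_0}m\Big)^{1/d}+\frac{m^{n/d}}T\Big].
$$

Choosing $m=C_2(1+\rho_0)+\rho_0\Gamma^{-d/(n+1)}$ yields

$$
\frac{\langle E\rangle}{NT}\le C\big(\Gamma^{1/(n+1)}+\Gamma+T^{-1}\big).\tag{25}
$$

Since $Z-1=\langle W\rangle/(dNT)$ and $W\le CE$, restoring the units proves Eq. (9).

Equation (24) also bounds the expected time averages of $E$ from any initial configuration. The sublevel sets of $E$ are compact. For almost every realization of the kicks, the trajectory is continuous in its initial point. The Krylov–Bogoliubov argument therefore provides a steady state.

### E. Pressure at fixed temperature

To prove (iii), it suffices to consider sequences along which $\varepsilon/T$ converges. If the limit is zero, Eq. (9) applies. Otherwise $\nu\tau\to0$, so our units are eventually $\sigma$ and $\varepsilon$. In these units $T$ has a finite positive limit and $\rho_0\to0$. Equation (25) gives $\langle E\rangle=O(N)$ and $Z=O(1)$.

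Fix $\eta>0$ and let $\beta=\min(\beta_\eta,\beta_0/\sqrt d)$. Use cubes $Q$ of side $b\in[\beta a/2,\beta a]$. Equations (16) and (18) give

$$
\langle D\rangle\le dNTZ,\qquad\Big\langle\sum_{m_Q\ge2}m_Q^{1+1/d}\Big\rangle\le CNZa\rho_0^{1/d}.\tag{26}
$$

Each cube meets at most $C_3b^d$ cells, and each cell meets at most $2^d$ cubes. Fix $M$, take $m=m_M$, and split $H$ into three parts.

1. Cubes with $m_Q=1$ contribute at most $Nb^{-n}=o(N)$.
2. Cubes with $2\le m_Q\le2C_3mb^d$ contribute at most $Cm^{(n-1)/d}b^{-1}\sum_{m_Q\ge2}m_Q^{1+1/d}$. Its mean is $o(N)$ by Eq. (26).
3. In each remaining occupied cube, at least half the particles lie in cells with $m_B>m$. By Hölder's inequality these cubes contribute at most $CS(m)$. Its mean is $O(N)/M+o(N)$ by Eqs. (19) and (26).

As $M$ is arbitrary, $\langle H\rangle=o(N)$. Equations (16), (20) and (22) give $\langle U\rangle\le C\eta\langle E\rangle+C_\eta\langle H\rangle$. As $\eta$ is arbitrary, $\langle U\rangle=o(N)$.

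Finally, $rf\le Cr^{-n/2}v^{1/2}$. For $r\le1/2$ this follows from Eq. (13). For $r\ge1/2$, $f$ is nonnegative and Lipschitz, so $v(r)=\int_r^\infty f\ge cf(r)^2$. The Cauchy–Schwarz inequality then gives $\langle W\rangle\le C\langle E\rangle^{1/2}\langle U\rangle^{1/2}=o(N)$, which proves (iii).

## IV. Conclusion

Non-Gaussian white noise creates an effective attraction far beyond the perturbative regime of Ref. [8]: for rare kicks, the two-body well is infinitely deep. Yet in the limit where persistent particles separate most strongly, the kicked system has the pressure of an ideal gas and a uniform coarse-grained density. Effective two-body attraction is therefore not sufficient for MIPS. Making the runs of RTPs instantaneous preserves their displacements and free diffusivity, but removes the separation.

The theorem has three limitations. It concerns the overdamped model, in which a kick can carry one particle past another, whereas the simulations of Ref. [8] kept a small mass. It allows transitions, such as freezing, whose relative density jump vanishes with $Z-1$. Finally, it gives no small bound in the hard-core limit $T/\varepsilon\to0$, and we have not evaluated the constants. It thus does not decide the particular state points simulated in Ref. [8].

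## Appendix A: Optimal matching

### 1. Proof of Eq. (18)

Keeping the current matching and images gives an upper bound on $\Phi$ after any move. The drift therefore contributes at most

$$
\sum_i\mathbf F_i\cdot(\mathbf x_i-\mathbf y_i)=W-D .
$$

A kick changes the cost of this matching by $\boldsymbol\ell\cdot(\mathbf x_i-\mathbf y_i)+\ell^2/2$. Averaging and summing gives $N\nu a^2/2=dNT$.

After kicking particle $i$, we may also exchange its partner with that of a particle $j$. This lowers the cost by

$$
(\mathbf x_i+\boldsymbol\ell-\mathbf x_j)\cdot(\mathbf y_j-\mathbf y_i),
$$

and we do so only when this quantity is positive. Choose $\beta_0$ such that a component of $\boldsymbol\xi$ exceeds $2\beta_0$ with probability at least $1/4$. If $i$ and $j$ share a cube $Q$, the mean saving is at least $\beta_0a|\mathbf y_i-\mathbf y_j|/4$.

The $m_Q$ partners are $\rho_0^{-1/d}/2$-separated. When $m_Q\ge2$, a volume count gives, for each $i\in Q$, a $j\in Q$ with $|\mathbf y_i-\mathbf y_j|\ge c(m_Q/\rho_0)^{1/d}$. Summing the savings and using $\nu a=2dT/a$ proves Eq. (18).

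### 2. Proof of Eq. (19)

We use the cyclic monotonicity of optimal matchings [20]. For particles in one cell, optimality under a three-cycle reads

$$
G_{jk}\ge(\mathbf x_k-\mathbf x_i)\cdot(\mathbf y_i-\mathbf y_j).
$$

This also holds when indices coincide. Adding the analogous bound on $G_{il}$ and the definition of $G_{ij}$ gives

$$
G_{jk}+G_{ij}+G_{il}\ge(\mathbf x_k-\mathbf x_l)\cdot(\mathbf y_i-\mathbf y_j).\tag{A1}
$$

Cells with $\sum_{i\in B}\delta_i^{-n}>Mm_B^q$ contribute at most $E/M$ to $S(m)$. Consider any other cell with $m_B>m$, and set

$$
h=(2M)^{-1/n}m_B^{-1/d}.
$$

By Markov's inequality, at least half of its particles have $\delta_i\ge h$. Keep only those. They are $h$-separated.

Cut the cell into equal subcubes of side between $Kh$ and $2Kh$, where $K\ge1$ will depend only on $M$. This is possible if $m_M$ is large enough. There are at most $(Kh)^{-d}=K^{-d}(2M)^{d/n}m_B$ subcubes.

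Call a subcube *flat* if its retained particles fit in a slab of thickness $h$. By volume counting, a flat subcube holds at most $CK^{d-1}$ of them, and any subcube holds at most $CK^d$. Choose $K$ so large that the flat subcubes together hold at most $m_B/4$. At least $cm_B/K^d$ subcubes are then not flat.

In such a subcube, pick two retained particles $i\ne j$. Since it is not flat, there are retained particles $k$ and $l$ that make the right side of Eq. (A1) at least $h|\mathbf y_i-\mathbf y_j|$. Some pair in the subcube thus has $G\ge h\rho_0^{-1/d}/6$. By Eq. (13), that pair has $f/r\ge c(Kh)^{-n-2}$. The cell therefore contributes at least

$$
c_M\,m_B\,h^{-n-1}\rho_0^{-1/d}\ge c_M\,m_B^q\,(m/\rho_0)^{1/d}
$$

to $D$. All terms of $D$ are nonnegative, so summing over cells proves Eq. (19).

## Appendix B: Regularized energy

### 1. Definition

For a pair $\alpha=\{i,j\}$, write $r_\alpha=r_{ij}$ and define

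$$
z_\alpha=s_\alpha^{-n}=1+\sum_{k\notin\alpha}(r_{ik}^{-n}+r_{jk}^{-n}),\qquad t_\alpha=\theta s_\alpha ,
$$

where $\theta<1$ is a small constant. Every third particle is at least $s_\alpha$ away from both members, so

$$
\sum_{k\notin\alpha}(r_{ik}^{-n-1}+r_{jk}^{-n-1})\le s_\alpha^{-n-1}.\tag{B1}
$$

Call $\alpha$ *tight* if $r_\alpha<t_\alpha$. Its members are then each other's unique nearest neighbors, so tight pairs are disjoint.

Set $\tilde U=\sum_\alpha\tilde v_\alpha$, with $\tilde v_\alpha=v(r_\alpha)$ for a pair that is not tight. For a tight pair, use the tangent line

$$
\tilde v_\alpha=v(t_\alpha)+f(t_\alpha)(t_\alpha-r_\alpha).
$$

This defines a $C^1$ function of $(r_\alpha,z_\alpha)$. Its $z$-derivative is $v''(t)(t-r)t/(nz)$ for a tight pair and zero otherwise. By Eq. (13),

$$
0\le\tilde v_\alpha\le C\min(r_\alpha^{-n},\theta^{-n}z_\alpha),\qquad0\le\partial_z\tilde v_\alpha\le C\theta^{-n}.\tag{B2}
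$$

### 2. Effect of the forces

Here the constants do not depend on $\theta$. Where a nearest image is not unique, we use the one selected by the flow.

The vector $-\nabla_k\tilde U$ differs from $\mathbf F_k$ in two ways. Within a tight pair, $f(r_\alpha)$ is replaced by $f(t_\alpha)$. There is also an extra term $\mathbf A_k=-\sum_\alpha\partial_z\tilde v_\alpha\nabla_kz_\alpha$.

Let $\mathcal T$ be the set of particles in tight pairs. If $i$ belongs to the tight pair $\alpha=\{i,j\}$, Eqs. (B1) and (B2) bound both $|\mathbf A_i|$ and the force from third particles by $C\theta t_\alpha^{-n-1}$. Up to errors of this size,

$$
\mathbf F_i=f(r_\alpha)\frac{\mathbf x_{ij}}{r_\alpha},\qquad-\nabla_i\tilde U=f(t_\alpha)\frac{\mathbf x_{ij}}{r_\alpha}.
$$

Since $f(r_\alpha)\ge f(t_\alpha)\ge ct_\alpha^{-n-1}$, for small $\theta$ we have

$$
\mathbf F_i\cdot\nabla_i\tilde U\le-\tfrac12f(r_\alpha)f(t_\alpha).\tag{B3}
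$$

For $k\notin\mathcal T$,

$$
\mathbf F_k\cdot\nabla_k\tilde U=-\mathbf F_k\cdot(\mathbf F_k+\mathbf A_k)\le\tfrac14|\mathbf A_k|^2\le C\theta^{-2n}\Big(\sum_{i\in\mathcal T}r_{ik}^{-n-1}\Big)^2 .
$$

Expand the square as a sum over $i,l\in\mathcal T$. At the cost of a factor two, keep only the terms with $r_{lk}\ge r_{ik}$. These satisfy $r_{il}\le2r_{lk}$. If $\alpha$ is the tight pair containing $i$, Eq. (B1) bounds the sum of $r_{lk}^{-n-1}$ over $l\notin\alpha$ by $Cs_\alpha^{-n-1}$. It bounds the two terms with $l\in\alpha$ in the same way. Summing over $k$ with Eq. (B1) once more gives

$$
\sum_{k\notin\mathcal T}\mathbf F_k\cdot\nabla_k\tilde U\le C\theta^{-2n}\sum_{\alpha\text{ tight}}s_\alpha^{-2n-2}=C\theta^2\sum_{\alpha\text{ tight}}t_\alpha^{-2n-2}.
$$

For small $\theta$, half of the terms (B3) absorb this. We now fix $\theta$. As $f(t_\alpha)\ge c$ and $f(r_\alpha)\ge cv(r_\alpha)$,

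$$
\sum_k\mathbf F_k\cdot\nabla_k\tilde U\le-c\sum_{\alpha\text{ tight}}v(r_\alpha).\tag{B4}
$$

### 3. Effect of the kicks

View a kick as the removal of particle $i$, followed by its insertion at $\mathbf x=\mathbf x_i+\boldsymbol\ell$.

Removal deletes the pairs containing $i$. It lowers every other $z_\alpha$, which cannot raise $\tilde v_\alpha$. Summed over $i$, removals therefore change $\tilde U$ by at most $-2\tilde U$.

We claim that insertion costs at most $Ce(\mathbf x)$, with the spacings $\delta_k$ taken before the kick. Let $j$ be the remaining particle nearest to $\mathbf x$. For any other remaining $k$, we have $|\mathbf x-\mathbf x_k|\ge r_{jk}/2\ge\delta_k/2$. Hence

$$
\sum_{k\ne i,j}|\mathbf x-\mathbf x_k|^{-n}\le Ce(\mathbf x).
$$

This bounds all new pairs except the one with $j$. That pair has $z\le\delta_j^{-n}+Ce(\mathbf x)$, so by Eq. (B2) it costs at most

$$
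C\min(|\mathbf x-\mathbf x_j|^{-n},\delta_j^{-n})+Ce(\mathbf x)\le Ce(\mathbf x).
$$

An existing pair $\{k,l\}$ changes only if it is tight just before the insertion. By Eq. (B2), its increase is at most

$$
C\min\big(|\mathbf x-\mathbf x_k|^{-n}+|\mathbf x-\mathbf x_l|^{-n},\;r_{kl}^{-n}\big).
$$

Since $r_{kl}\ge\delta_k,\delta_l$, this is at most a constant times the terms $k$ and $l$ of $e(\mathbf x)$. Tight pairs are disjoint, so the claim follows.

The kicks thus contribute at most $\nu(-2\tilde U+CI)$ to $\mathcal L\tilde U$. The function $\tilde U$ contains the full energy of the pairs that are not tight, and Eq. (B4) accounts for the others. Since $\nu\le1$, Eq. (20) follows.

## Appendix C: Cost of landing

Spread particle $i$ uniformly over the ball $\mathcal B_i$ of radius $\delta_i/2$ around it, and call the resulting density $\psi$. These balls are disjoint. With the conjugate exponent $q'=1+d/n$, we have

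$$
\|\psi\|_q\le CE^{1/q},\qquad\|e\|_{q'}\le CE^{1/q'}.\tag{C1}
$$

The first bound is a direct integration. For the second, let $\varphi\ge0$ and let $\varphi^*$ be its Hardy–Littlewood maximal function, so that $\|\varphi^*\|_q\le C\|\varphi\|_q$ [15]. Summing over dyadic shells, with $n>d$, gives

$$
\int\frac{\varphi(\mathbf x)\,d\mathbf x}{(\delta_k+|\mathbf x-\mathbf x_k|)^n}\le C\delta_k^{d-n}\inf_{\mathcal B_k}\varphi^*\le C\delta_k^{-n}\int_{\mathcal B_k}\varphi^* .
$$

Sum over $k$ and apply Hölder's inequality, using $d-nq'=-n$. This gives $\int\varphi e\le C\|\varphi\|_qE^{1/q'}$, and duality proves the bound.

Now fix $J\ge4$. The quantity $I$ is the average over $\boldsymbol\ell$ of the sum over $i$ and $k$ of $w^{-n}$, where $w=\delta_k+|\mathbf x_i+\boldsymbol\ell-\mathbf x_k|$. We split this sum in two.

*Terms with $\delta_i>Jw$.* Fix $k$, and group the terms by $h\le w<2h$, where $h=\delta_k,2\delta_k,4\delta_k,\dots$. Only particles with $\delta_i>Jh$ contribute, which requires $Jh<1$. These particles and their periodic images are $Jh$-separated. We count how many of them land within $2h$ of $\mathbf x_k$.

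For any given $\boldsymbol\ell$, at most one does. For a kick of length $\ell\ge1$, the starting point must also lie in a shell of radius $\ell$ and thickness $4h$. That shell holds at most $C(\ell/Jh)^{d-1}$ such points. By isotropy, each hits the target with probability at most $C(h/\ell)^{d-1}$. The mean count is therefore at most $CJ^{1-d}+{\rm Prob}(\ell<1)$. Summing $h^{-n}$ over $h$ and $k$ bounds this part of $I$ by

$$
C\big[J^{1-d}+{\rm Prob}(\ell<1)\big]E .
$$

*Terms with $\delta_i\le Jw$.* Moving $\mathbf x_i$ within $\mathcal B_i$ increases $w$ by at most a factor $J$. This part of $I$ is therefore at most

$$
J^n\int e\,(p*\psi)\le J^n\|e\|_{q'}\|p*\psi\|_q .
$$

Let $u_b$ be the uniform probability density on a ball of radius $b\le\beta a$. Convolution with $p-p*u_b$ has norm at most $2$ on $L^\infty$. On $L^2$ its norm is at most

$$
\sup_{\mathbf k}\big|\langle e^{i\mathbf k\cdot\boldsymbol\xi}\rangle_p\big|\,\min(2,\beta|\mathbf k|).
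$$

This tends to zero with $\beta$. Indeed, for $d\ge2$, the characteristic function of an isotropic law with no atom at the origin vanishes at infinity. By Riesz–Thorin interpolation, the norm on $L^q$ is at most some $\omega(\beta)$, with $\omega(\beta)\to0$ as $\beta\to0$.

Since $b\ge1/(4\sqrt d)$, the value of $u_b*\psi$ in a cube $Q$ is at most $Cb^{-d}$ times the number of particles in a bounded number of nearby cubes. Hence $\|u_b*\psi\|_q^q\le CH$, and

$$
\|p*\psi\|_q\le\omega(\beta)\|\psi\|_q+CH^{1/q}.
$$

Combining the two parts with Eq. (C1) gives

$$
I\le C\big[J^{1-d}+{\rm Prob}(\ell<1)+J^n\omega(\beta)\big]E+CJ^nE^{1/q'}H^{1/q}.
$$

Choose $J$ large, then $\beta$ small and $a$ large, so that the first term is at most $\eta E/2$. Young's inequality bounds the second by $\eta E/2+C_\eta H$. This proves Eq. (22).
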